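# Base rings of gammoids and polygammoids are Koszul

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costantini and Seceleanu proved that the toric ideal of a symmetric polymatroid is generated by quadrics, and asked whether its toric ring is Koszul. We prove that, over any field, the base ring of every polymatroid induced by a flow network is Koszul. This class contains all symmetric polymatroids, all products of polymatroids of Veronese type, all transversal matroids and all gammoids. For symmetric polymatroids we also show that the symmetric exchange relations form a Gröbner basis, and that the Rees ideal has a quadratic Gröbner basis. Finally, we show that toric ideals of equigenerated symmetric strongly shifted ideals can have minimal generators of arbitrarily large degree.

## 1. Introduction

Let $K$ be a field. For a finite set $P\subset\mathbb Z^n$, put $K[P]=K[zx^p:p\in P]$, graded by the exponent of $z$. A standard graded algebra $S$ is *Koszul* if $\operatorname{Tor}^S_i(K,K)_j=0$ for $j>i$. A quadratic Gröbner basis implies Koszulness, which implies that the defining ideal is generated by quadrics.

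For a nonzero partition $\lambda=(\lambda_1\le\dots\le\lambda_n)$, let $B_\lambda$ be the set of $u\in\mathbb N^n$ with $|u|=|\lambda|$ whose increasing rearrangement is dominated by $\lambda$. These are the lattice points of the permutohedron of $\lambda$. The ideals $I_\lambda=(x^u:u\in B_\lambda)$ are the *principal Borel symmetric strongly shifted ideals*. By [CS, Theorem C], they are exactly the symmetric polymatroidal ideals.

The main result of Costantini and Seceleanu [CS, Theorem D] states that the toric ideal of $B_\lambda$ is generated by symmetric exchange relations. In [CS, §6.2] they ask whether $K[B_\lambda]$ is always Koszul. They also ask whether the toric ideal of every equigenerated symmetric strongly shifted ideal is quadratic.

### Previous results

Herzog and Hibi [HH] asked whether the base ring of every discrete polymatroid is Koszul. The main results relevant here are the following.

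* **Quadratic generation.** Symmetric exchange relations generate the toric ideal for strongly base orderable matroids, which include gammoids (Lasoń–Michałek [LM]). The same holds for products of polymatroids with the strong exchange property (Nicklasson [N]). Nicklasson asks whether the base rings of these products are Koszul [N, §5].
* **Koszulness.** Quadratic Gröbner bases are known for polymatroids with the strong exchange property [HH], base-sortable matroids [B], lattice path polymatroids [Sw] and alcoved polytopes [LP]. Conca [C] proved Koszulness for transversal polymatroids. His theorem does not cover transversal *matroids*, which are intersections of transversal polymatroids with the unit cube.
* **The symmetric case.** In [CS], Koszulness of $K[B_\lambda]$ is obtained when $B_\lambda$ is transversal or has the strong exchange property, and for sufficiently large multiples of any $\lambda$.
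* **Negative results.** The toric ideal of the Fano matroid has no quadratic Gröbner basis [BCLLM, DFMR]. Larson [L] disproved White's symmetric exchange conjecture. He lists Koszulness as open, and remarks that he knows no family of matroids for which it has been proved without a quadratic Gröbner basis being known.

### New results

Consider a finite loopless digraph whose vertex set contains $[n]$, the set of *terminals*. Fix integers $\ell_a\le c_a$ for each arc $a$, and an integer $b_v$ for each nonterminal $v$. For a function $\phi$ on the arcs, let $\partial\phi(v)$ be inflow minus outflow at $v$. A **polygammoid** is an integer translate of a nonempty set of the form
$$\{(\partial\phi(1),\dots,\partial\phi(n)):\ \phi\text{ integral},\ \ell\le\phi\le c,\ \partial\phi(v)=b_v\text{ for all }v\notin[n]\}.$$

**Theorem A.** *For every polygammoid $P$ and every field $K$, the ring $K[P]$ is Koszul. In particular, the base rings of the following are Koszul:*

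1. *all symmetric polymatroids $B_\lambda$;*
2. *all products of polymatroids with the strong exchange property;*
3. *all transversal matroids and, more generally, all gammoids;*
4. *everything obtained from these by Minkowski sums and nonempty intersections with boxes.*

Part (1) answers the Koszul question of [CS]. Part (2) answers Nicklasson's question and contains Conca's Koszulness theorem. Part (3) answers the Herzog–Hibi question for gammoids.

In the symmetric case we prove more. Present the Rees algebra of $I_\lambda$ as a quotient of $K[x_1,\dots,x_n][T_u:u\in B_\lambda]$ by $T_u\mapsto zx^u$. Consider the following relations.

* **(E)** $T_uT_v-T_{u-e_i+e_j}T_{v+e_i-e_j}$, where $u_i>v_i$, $u_j<v_j$, and all four indices lie in $B_\lambda$.
* **(L)** $x_iT_u-x_jT_{u+e_i-e_j}$, where $j$ is the last position of a largest entry of $u$, and either $u_i\le u_j-2$, or $u_i=u_j-1$ and $i<j$.

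These are the generators found in [CS].

**Theorem B.** *For every $\lambda$ there is a term order for which* (E) *is a Gröbner basis of the toric ideal of $B_\lambda$, and* (E) *together with* (L) *is a Gröbner basis of the Rees ideal of $I_\lambda$. Both initial ideals are squarefree.*

Hence the Rees algebra of $I_\lambda$ is Koszul. By [St, Chapter 8], it also follows that every lattice permutohedron has a regular unimodular flag triangulation.

The other question of [CS] has a negative answer.

**Proposition C.** *For every $m\ge3$ there is an equigenerated symmetric strongly shifted ideal in three variables whose toric ideal has a minimal generator of degree $m$.*

We do not claim quadratic Gröbner bases or Koszul Rees algebras for all polygammoids.

**Method.** To prove Theorem A we degenerate the ring using generic minimum-weight matchings. The underlying subdivisions are familiar from Stiefel tropical linear spaces [FR], and Conca's proof [C] also uses a degeneration. We then construct a variant of a Koszul filtration in the sense of [CTV]. The new step is to build the filtration by growing a matching along shortest alternating paths. The proof of Theorem B is independent and adapts Sturmfels' sorting method [St, Chapter 14].

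## 2. Polygammoids

We first check that the sets listed in Theorem A are polygammoids. The class is closed under three operations.

* *Minkowski sums.* Glue two networks along their terminals.
* *Nonempty intersections with boxes.* Turn each terminal into a nonterminal with $b_v=0$, and join it to a new terminal by an arc with the required bounds.
* *Dropping a constant coordinate.* Declare that terminal a nonterminal.

For nonempty $X\subseteq[n]$, the set $\{e_i:i\in X\}$ is a polygammoid: use one source of supply $1$ joined to $X$. Sums of such sets are the transversal polymatroids.

Intersecting with boxes gives all polymatroids of Veronese type with upper and lower bounds. These include all polymatroids with the strong exchange property [N, §2]. Products of ideals correspond to Minkowski sums, which gives (2). It also gives (1), because $I_\lambda$ is a product of squarefree Veronese ideals [CS, §3.1].

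A transversal matroid of rank $r$ has a presentation by $r$ sets, so its bases are the $0/1$ points of a transversal polymatroid. Gammoids are the minors of transversal matroids (see [O] for both facts). Minors are obtained by fixing and dropping coordinates. This gives (3), and (4) follows.

We will use the following bipartite model. For an edge set or edge multiset $\alpha$ of a graph $H$, write $\deg_H\alpha$ for its vector of vertex degrees.

**Lemma 1.** *For every polygammoid $P$ there is a simple bipartite graph $H$ with vertex set $U\sqcup[n]$, with $[n]$ contained in one side, such that $K[P]$ is a graded algebra retract of $K[\mathcal D]$, where*
$$\mathcal D=\{\deg_H F:\ F\subseteq E(H),\ (\deg_HF)_v\le1\text{ for all }v\in U\}.$$

*Proof.* Translating $P$ does not change $K[P]$. After shifting the flows and replacing arcs by parallel arcs, we may therefore assume that $\ell_a=0$ and $c_a=1$ for all $a$.

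Encode a flow by letting each arc choose its head if it carries flow, and its tail otherwise. A vertex $v$ is then chosen $\partial\phi(v)+\operatorname{outdeg}(v)$ times. So a nonterminal $v$ must be chosen exactly $m_v=b_v+\operatorname{outdeg}(v)$ times. Here $m_v\geq 0$ because $P$ is nonempty.

Let one side of $H$ be the set of arcs. Let the other side consist of the terminals and of $m_v$ copies of each nonterminal $v$. Join each arc to its endpoints, or to all their copies. Then $P$ is a translate of the projection to $\mathbb Z^n$ of
$$\mathcal D'=\{d\in\mathcal D:d_v=1\text{ for all }v\in U\}.$$
Thus $K[P]\cong K[\mathcal D']$. Since $\mathcal D'$ is a face of $\mathcal D$, sending the other generators to zero defines a retraction $K[\mathcal D]\to K[\mathcal D']$. ∎

## 3. Optimal forests and ears

### Optimal sets

Consider a finite bipartite multigraph with sides $L$ and $R$ and a real weight function $u$ on its edges. Paths and cycles are simple and oriented. Two parallel edges form a cycle.

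An edge is traversed *forward* from $L$ to $R$, and *backward* from $R$ to $L$. The *length* $u(\gamma)$ of a path or cycle $\gamma$ is the weight of its forward edges minus the weight of its backward edges. We call $u$ *generic* if no cycle has length zero.

For an edge set $F$, an *$F$-path* or *$F$-cycle* is one whose backward edges all lie in $F$. We call $F$ **$u$-optimal** if every $F$-cycle has positive length.

The $u$-optimal sets form a simplicial complex containing $\emptyset$. They are forests, since a cycle inside $F$ is an $F$-cycle in both directions. They remain optimal after a small perturbation of $u$, so a weight witnessing optimality can always be taken generic.

For a function $p$ on the vertices and an edge $e$ with ends $a\in L$ and $b\in R$, put
$$u^p(e)=u(e)+p(a)-p(b).$$
Every cycle has the same length for $u$ and for $u^p$. Call $e$ *tight* if $u^p(e)=0$. Call $p$ a *potential for $F$* if $u^p\ge0$ and every edge of $F$ is tight.

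**Lemma 2.** *Let $u$ be generic.*

1. *For any $p$, the tight edges form a forest.*
2. *$F$ is $u$-optimal if and only if it has a potential.*
3. *If $F$ is $u$-optimal and $\gamma$ is a shortest $F$-path from $s$ to $t$, then $F$ has a potential for which all edges of $\gamma$ are tight.*

*Proof.* A cycle of tight edges would have length zero. This gives (1).

Form the digraph with a forward arc of length $u(e)$ for every edge $e$, and a backward arc of length $-u(e)$ for every $e\in F$. Statement (2) is the standard fact that a digraph has a feasible potential if and only if it has no negative cycle [Sj, Chapter 8].

For (3), add an arc from $t$ to $s$ of length $-u(\gamma)$. This creates no negative cycle. A feasible potential $p$ for the new digraph is a potential for $F$ with $u^p(\gamma)\le0$. The backward edges of $\gamma$ are tight and $u^p\geq 0$, so its forward edges are tight too. ∎

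### Contracting a matching

From here to the end of §5, fix a **complete** bipartite graph $G$ with sides $L,R$ and edge set $E$, and a generic weight $w$. Let $\Sigma$ be the complex of $w$-optimal subsets of $E$.

Let $C$ be a nonempty matching with vertex set $V(C)$. Form a bipartite multigraph $G_C$ as follows:

* delete all edges with both ends in $V(C)$;
* identify $V(C)\cap L$ to one vertex $s$;
* identify $V(C)\cap R$ to one vertex $t$.

The remaining edges keep their names. For $F\subseteq E$, put $F_C=F\cap E(G_C)$. A family $\mathcal X$ of subsets of $E$ is **$C$-coherent** if there is a single weight on $G_C$ for which $F_C$ is optimal for every $F\in\mathcal X$.

An **ear** of $C$ is a path $\gamma$ from $s$ to $t$ in $G_C$. Its vertices are
$$s,b_1,a_1,\dots,b_m,a_m,t,\qquad m\ge1.$$
Its backward edges $a_ib_i$ form a nonempty matching $C_\gamma$ of $G$, vertex-disjoint from $C$. We denote its forward edges, in order, by $g_0,\dots,g_m$.

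The next lemma is the core of the proof.

**Lemma 3.** *Let $u$ be a generic weight on $G_C$, and let $\gamma$ be an ear of $C$. Let $\mathcal X$ be the family of all $F\in\Sigma$ such that $F_C$ is $u$-optimal and $\gamma$ is a $u$-shortest $F_C$-path from $s$ to $t$. Then:*

* (a) *$\mathcal X$ is $(C\cup C_\gamma)$-coherent;*
* (b) *$\{F\setminus C_\gamma:F\in\mathcal X\}$ is $D$-coherent for every nonempty $D\subseteq C_\gamma$.*

*Proof.* Replacing $u$ by $u^q$ preserves cycle lengths and shifts the lengths of all ears by the same constant. Since $\gamma$ is a path, we may thus assume that $u$ vanishes on its edges.

Put $W=V(C\cup C_\gamma)$. Call an edge of $G$ *outer* if it has an end outside $W$. Call it *neutral* if it has both ends in $V(C)$ or is one of $g_0,\dots,g_m$. Define a weight on $E$ by
$$u'(e)=\begin{cases}u(e)&\text{if $e$ is outer},\\ 0&\text{if $e$ is neutral},\\ 1&\text{otherwise.}\end{cases}$$
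This weight does not depend on $F$. Let $G'$ be either $G_{C\cup C_\gamma}$ or $G_D$.

*Claim. For $F\in\mathcal X$, every $(F\setminus C_\gamma)$-cycle $\zeta$ in $G'$ has $u'(\zeta)\ge0$. If equality holds, all edges of $\zeta$ are neutral.*

By Lemma 2(3), choose a potential $p$ for $F_C$ on $G_C$ that makes $\gamma$ tight. It is constant along $\gamma$, and we normalize this constant to be zero. We can then view $p$ as a function on $V(G)$ vanishing on $W$, and hence as a function on $V(G')$.

The tight edges in $G_C$ form a forest containing $F_C$ and the path $\gamma$. This has two consequences.

1. An edge of $F$ with both ends in $W$ either has both ends in $V(C)$ or lies on $\gamma$. So every edge of $F\setminus C_\gamma$ is outer or neutral.
2. The tight outer edges form a forest even after all of $W$ is identified to one vertex. So every nonempty set of tight outer edges has a vertex of degree one outside $W$.

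We have $(u')^p\ge0$ on all edges, and $(u')^p=0$ on $F\setminus C_\gamma$ by (1). Hence $u'(\zeta)\ge0$. If equality holds, each edge of $\zeta$ is neutral or is a tight outer edge. All edges at a vertex outside $W$ are outer, so (2) shows that the cycle $\zeta$ has no outer edge. This proves the claim.

The graph $G_{C\cup C_\gamma}$ contains no neutral edge and no edge of $C_\gamma$. So the weight $u'$ proves (a).

For (b), let $\zeta$ be a cycle of neutral edges in $G_D$. If $1\le i\le m-1$ and $g_i$ is an edge of $G_D$, then $g_i$ has an end in $V(C_\gamma)\setminus V(D)$. It is the only neutral edge at that end, so $g_i\notin\zeta$. Among the remaining neutral edges, only $g_0$ meets the image of $b_1$, and only $g_m$ meets the image of $a_m$. So $g_0,g_m\notin\zeta$ as well.

Thus $\zeta$ lies inside $V(C)$, which is disjoint from $V(D)$. In particular, $\zeta$ is a cycle of $G$. If it is an $(F\setminus C_\gamma)$-cycle, then $w(\zeta)>0$, because $F\in\Sigma$.

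We have shown that every $(F\setminus C_\gamma)$-cycle in $G_D$ satisfies either $u'(\zeta)>0$, or $u'(\zeta)=0$ and $w(\zeta)>0$. There are finitely many pairs $(F,\zeta)$. Hence $u'+\varepsilon w$ proves (b) for small $\varepsilon>0$. ∎

## 4. Admissible complexes

For a subcomplex $\Gamma\subseteq\Sigma$ and $C\subseteq E$, write
$$\Gamma-C=\{F\in\Gamma:C\not\subseteq F\},\qquad \Gamma:C=\{F\subseteq E:F\cup C\in\Gamma\},$$
$$\operatorname{lk}_\Gamma C=\{F\setminus C:C\subseteq F\in\Gamma\}.$$

A nonempty matching $C$ is **removable in $\Gamma$** if $\operatorname{lk}_\Gamma C$ is $D$-coherent for every nonempty $D\subseteq C$. It is then removable in every subcomplex of $\Gamma$. A single edge $f$ is always removable, because $G_{\{f\}}$ is $G$ with $f$ deleted and we can use the weight $w$.

Write $\Gamma\leadsto\Gamma'$ if $\Gamma'$ is obtained from $\Gamma$ by finitely many steps $\Lambda\mapsto\Lambda-C$, with $C$ removable in $\Lambda$. Call $\Gamma$ **admissible** if $\Sigma\leadsto\Gamma$. Deleting all edges one at a time shows that $\{\emptyset\}$ is admissible.

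**Lemma 4.** *Let $\Gamma\subseteq\Sigma$ be a $C$-coherent complex, witnessed by a generic weight $u$. List all ears $\gamma_1,\dots,\gamma_r$ of $C$ by weakly increasing $u$-length. Put $\Gamma_0=\Gamma$ and $\Gamma_i=\Gamma_{i-1}-C_{\gamma_i}$. Then, for each $i$:*

* *$C_{\gamma_i}$ is removable in $\Gamma_{i-1}$;*
* *the faces of $\Gamma_{i-1}$ containing $C_{\gamma_i}$ form a $(C\cup C_{\gamma_i})$-coherent family.*

*Proof.* Such a face $F$ contains no $C_{\gamma_j}$ with $j<i$. So $\gamma_i$ is a shortest $F_C$-path from $s$ to $t$. Apply Lemma 3. ∎

**Lemma 5.** *If $\Gamma$ is admissible and $B\in\Gamma$, then $\Gamma:B$ is admissible.*

*Proof.* Since $\Gamma:(B_1\cup B_2)=(\Gamma:B_1):B_2$, we may assume that $B$ is a single edge $f$.

First let $\Gamma=\Sigma$. The cycles traversing $f$ backward consist of an ear of $\{f\}$ followed by $f$. So for $F\in\Sigma$, we have $F\cup f\in\Sigma$ if and only if $F$ contains no $C_\gamma$ with $w(\gamma)<w(f)$. Therefore $\Sigma:f$ is one of the complexes $\Gamma_i$ of Lemma 4, applied with $C=\{f\}$ and $u=w$. Hence it is admissible.

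For general $\Gamma$, follow a sequence of deletions from $\Sigma$ to $\Gamma$. No step deletes $\{f\}$, since $\{f\}\in\Gamma$. It therefore suffices to prove the following: if $C\ne\{f\}$ is removable in $\Lambda$, then
$$\Lambda:f\ \leadsto\ (\Lambda-C):f=(\Lambda:f)-(C\setminus f).$$

The matching $C$ is removable in the subcomplex $\Lambda:f$. If $f\notin C$, we are done.

If $f\in C$, put $\Lambda'=(\Lambda:f)-C$ and $C'=C\setminus f$. A face $F\supseteq C'$ of $\Lambda'$ does not contain $f$, and $F\cup f\in\Lambda$. Hence
$$F\setminus C'=(F\cup f)\setminus C\in\operatorname{lk}_\Lambda C.$$
So $\operatorname{lk}_{\Lambda'}C'\subseteq\operatorname{lk}_\Lambda C$, and $C'$ is removable in $\Lambda'$. Deleting it gives $(\Lambda:f)-C'$, as required. ∎

## 5. A family of Koszul algebras

Let $A$ be the algebra spanned by the monomials $z^kX^\alpha$, where $k\in\mathbb N$, $\alpha\in\mathbb N^E$, and every entry of $\deg_G\alpha$ is at most $k$. Grade $A$ by $k$. By Kőnig's edge-colouring theorem, a bipartite multigraph of maximum degree at most $k$ decomposes into $k$ matchings. So $A$ is generated by the elements $zX^C$, where $C$ ranges over all matchings, including the empty one.

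For a complex $\Gamma\subseteq\Sigma$, the monomials with $\operatorname{supp}\alpha\notin\Gamma$ span an ideal of $A$. Let $A[\Gamma]$ be the quotient. Put
$$M(\Gamma,C)=\ker\bigl(A[\Gamma]\to A[\Gamma-C]\bigr).$$
This module has as a basis the monomials with $C\subseteq\operatorname{supp}\alpha\in\Gamma$.

**Proposition 6.** *Let $\Gamma$ be admissible and let $C$ be a nonempty matching. Suppose that the faces of $\Gamma$ containing $C$ form a $C$-coherent family. Then $M(\Gamma,C)$ has a finite filtration by graded $A$-submodules whose quotients have the form $A[\Lambda](-1)$, with $\Lambda\subseteq\Gamma$ admissible.*

*Proof.* We use descending induction on $|C|$. If $C\notin\Gamma$, the module is zero. Otherwise replace $\Gamma$ by $\Gamma:C$. This does not change the module, and it preserves admissibility by Lemma 5. Now $\Gamma=\Gamma:C$. Since $F_C=(F\cup C)_C$, the whole complex $\Gamma$ is $C$-coherent.

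Take $\Gamma_0,\dots,\Gamma_r$ as in Lemma 4, where $r=0$ if $C$ has no ears. These complexes are admissible. They satisfy $\Gamma_i=\Gamma_i:C$, because each $C_{\gamma_j}$ is disjoint from $C$. Comparing monomial bases gives exact sequences
$$0\to M(\Gamma_{i-1},C\cup C_{\gamma_i})\to M(\Gamma_{i-1},C)\to M(\Gamma_i,C)\to0.$$
By Lemma 4 and induction, each left-hand term has a filtration of the required kind. So it suffices to show that multiplication by $zX^C$ is an isomorphism
$$A[\Gamma_r](-1)\longrightarrow M(\Gamma_r,C).$$

The map is injective because $\Gamma_r=\Gamma_r:C$.

For surjectivity, take a monomial $z^kX^\alpha$ whose support $F$ satisfies $C\subseteq F\in\Gamma_r$. Then $k\geq 1$. To divide by $zX^C$ inside $A$, we need $(\deg_G\alpha)_v\le k-1$ for every $v\notin V(C)$.

Since $G$ is complete, every edge with no end in $V(C)$ is the only backward edge of some ear. No such edge lies in $F$. Hence every edge of $F$ at $v$ has its other end in $V(C)$. Two such edges would be parallel in $G_C$, whereas $F_C$ is a forest. So $F$ has at most one edge $e$ at $v$. If $e$ exists, its other end also meets an edge of $C\subseteq F$, which forces $\alpha_e\le k-1$. ∎

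**Theorem 7.** *If $\Delta$ is admissible, then $S=A[\Delta]$ is Koszul.*

*Proof.* Let $\Gamma\subseteq\Delta$ be admissible. Intersecting a deletion sequence from $\Sigma$ to $\Gamma$ with $\Delta$ shows that $\Delta\leadsto\Gamma$. So the ideal $J_\Gamma=\ker(S\to A[\Gamma])$ has a filtration with quotients $M(\Gamma',C)$, where $\Gamma'\subseteq\Delta$ is admissible and $C$ is removable in $\Gamma'$.

Taking $D=C$ in the definition of removability shows that Proposition 6 applies to these quotients. Thus $J_\Gamma$ has a finite filtration with quotients $A[\Lambda](-1)$, where $\Lambda\subseteq\Delta$ is admissible.

We now prove by induction on $i$, simultaneously for all admissible $\Gamma\subseteq\Delta$, that
$$\operatorname{Tor}^S_i(A[\Gamma],K)_j=0\qquad\text{for }j>i.$$
This is clear for $i=0$. For $i\ge1$, the module $\operatorname{Tor}^S_i(A[\Gamma],K)$ embeds in $\operatorname{Tor}^S_{i-1}(J_\Gamma,K)$. By the filtration and the induction hypothesis, the latter vanishes in degrees greater than $i$.

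Apply this to $A[\{\emptyset\}]=K[z]$. The exact sequence of $S$-modules
$$0\to K[z](-1)\to K[z]\to K\to0$$
then gives $\operatorname{Tor}^S_i(K,K)_j=0$ for $j>i$. ∎

## 6. Proof of Theorem A

Take $H$, $U$ and $\mathcal D$ as in Lemma 1, with the terminals on the side $R$. By functoriality of $\operatorname{Tor}$, a graded algebra retract of a Koszul algebra is Koszul. So it suffices to treat $K[\mathcal D]$.

Choose weights $w$ on $E_0=E(H)$ that are linearly independent over $\mathbb Q$. Let $\Delta$ be the complex of $w$-optimal edge sets of $H$.

**Step 1: $\Delta$ is admissible in a suitable complete bipartite graph.**

Form $H'$ from $H$ by splitting each terminal $i$ into leaves $i_e$, one for each edge $e$ at $i$. We identify $E(H')$ with $E_0$. For each $i$, add a new vertex $i^*$ on the side $L$ and join it to all the leaves $i_e$. Let $Z$ be the forest formed by these new edges. Let $G$ be the complete bipartite graph on the resulting vertex set.

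Extend $w$ by zero on $Z$. Give the remaining edges of $G$ large weights, keeping all weights outside $Z$ linearly independent over $\mathbb Q$. Since $Z$ is a forest, $w$ is generic on $G$.

We claim that for $F\subseteq E_0$,
$$F\in\Delta\iff F\cup Z\in\Sigma.$$
A potential for $F\cup Z$ on $G$ is constant on each star of $Z$, so it induces a potential for $F$ on $H$. Conversely, choose a potential on $H$ for each of the finitely many $F\in\Delta$. Lift it to $G$ by assigning its value at $i$ to $i^*$ and to every $i_e$. If the large weights are large enough, each lift is a potential for $F\cup Z$. Lemma 2(2) proves the claim.

In particular $Z\in\Sigma$, so $\Sigma:Z$ is admissible by Lemma 5. Deleting the edges outside $E_0$ one at a time gives $\Delta$. By Theorem 7, $A[\Delta]$ is Koszul.

**Step 2: $A[\Delta]$ is a degeneration of $K[\mathcal D]$.**

Let $\alpha\in\mathbb N^{E_0}$. Then $z^kX^\alpha\in A$ if and only if $(\deg_H\alpha)_v\le k$ for all $v\in U$. Indeed, the condition at a leaf $i_e$ follows from the condition at its neighbour in $H'$, which lies in $U$.

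The elements of $\mathcal D$ are the vectors $\deg_HC$ for matchings $C$ of $H'$. By Kőnig's theorem, $K[\mathcal D]_k$ therefore has as a basis the monomials $z^kx^d$ with $d\in\deg_H(\mathbb N^{E_0})$ and $d_v\le k$ for all $v\in U$.

For each such $d$, the linear independence of the weights gives a unique $\alpha(d)\in\mathbb N^{E_0}$ minimizing $w\cdot\alpha$ subject to $\deg_H\alpha=d$. We claim that
$$\alpha=\alpha(\deg_H\alpha)\iff\operatorname{supp}\alpha\in\Delta.\tag{$*$}$$
If the support is not optimal, some $(\operatorname{supp}\alpha)$-cycle has negative length. Adding its forward edges and subtracting its backward edges preserves degrees and lowers the weight. Conversely, if $p$ is a potential for the support and $\beta\in\mathbb N^{E_0}$ has the same degrees as $\alpha$, then
$$w\cdot(\beta-\alpha)=w^p\cdot(\beta-\alpha)=w^p\cdot\beta\ge0.$$
This proves $(*)$.

Put $\omega(d)=w\cdot\alpha(d)$. Then $\omega(d+d')\le\omega(d)+\omega(d')$. Equality holds exactly when $\alpha(d)+\alpha(d')=\alpha(d+d')$, which by $(*)$ means that this sum has support in $\Delta$. So $\omega$ defines a multiplicative filtration of $K[\mathcal D]$, and $z^kx^d\mapsto z^kX^{\alpha(d)}$ identifies the associated graded algebra with $A[\Delta]$.

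In each internal degree, the reduced bar complex of $K[\mathcal D]$ is finite-dimensional. It is filtered by total $\omega$-weight, and the associated graded complex is the reduced bar complex of $A[\Delta]$. Hence
$$\dim\operatorname{Tor}^{K[\mathcal D]}_i(K,K)_j\le\dim\operatorname{Tor}^{A[\Delta]}_i(K,K)_j.$$
By Step 1, $K[\mathcal D]$ is Koszul. ∎

## 7. Proof of Theorem B

Put $m=\lambda_n$ and $N=mn$. Encode $u\in\{0,\dots,m\}^n$ by its set of *cells*
$$\chi(u)=\{(h-1)n+i:\ i\in[n],\ 1\le h\le u_i\}\subseteq[N].$$
We say that $(h-1)n+i$ lies in column $i$. For $0\le p\le N$, put $s_p(u)=|\chi(u)\cap[p]|$.

We have $s_{hn}(u)=\sum_i\min(u_i,h)$. Conjugation of partitions reverses dominance, so
$$u\in B_\lambda\iff s_N(u)=|\lambda|\ \text{ and }\ s_{hn}(u)\ge s_{hn}(\lambda)\text{ for }1\le h\le m.\tag{$**$}$$

Give $T_u$ the three weights
$$\omega_1(u)=\sum_{c\in\chi(u)}c,\qquad \omega_2(u)=\sum_ps_p(u)^2,\qquad \omega_3(u)=-\Bigl(\sum_ps_p(u)\Bigr)^2,$$
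and give each $x_i$ weight zero. Compare monomials first by total degree, then successively by total $\omega_1$, $\omega_2$ and $\omega_3$, and finally by any fixed term order. This defines a term order.

Call a pair $u,v\in B_\lambda$ *sorted* if both of the following hold:

* **(S1)** $|u_i-v_i|\le1$ for all $i$;
* **(S2)** the numbers $\delta_p=s_p(u)-s_p(v)$ all lie in $\{0,1\}$, or all lie in $\{0,-1\}$.

**Step 1: If $u,v$ is not sorted, then $T_uT_v$ is the leading term of a relation (E).**

Suppose that (S1) fails, say $u_i\ge v_i+2$. The symmetric exchange property of polymatroids [HH, Theorem 4.1] gives $j$ with $u_j<v_j$ such that $u-e_i+e_j$ and $v+e_i-e_j$ both lie in $B_\lambda$. This exchange lowers total $\omega_1$ by
$$n(u_i-v_i-1)+n(v_j-u_j-1)>0.$$

Now suppose that (S1) holds and (S2) fails. After interchanging $u$ and $v$ if necessary, $M=\max_p\delta_p$ satisfies one of the following:

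* $M\ge2$;
* $M=1$ and $\sum_p\delta_p\le0$.

Indeed, if all $|\delta_p|\le1$, then both signs occur.

Let $[c,c'-1]$ be a maximal interval on which $\delta_p=M$. Since $\delta_0=\delta_N=0$, we have $c\in\chi(u)\setminus\chi(v)$ and $c'\in\chi(v)\setminus\chi(u)$. Let $i$ and $j$ be the columns of $c$ and $c'$. By (S1), $u_i=v_i+1$ and $v_j=u_j+1$.

Passing to $u'=u-e_i+e_j$ and $v'=v+e_i-e_j$ swaps the cells $c$ and $c'$. On $[c,c'-1]$ it lowers $s_p(u)$ by one and raises $s_p(v)$ by one, and it changes no other $s_p$. The new values lie between the old ones, so $u',v'\in B_\lambda$ by $(**)$.

Total $\omega_1$ is unchanged, and total $\omega_2$ drops by $2(M-1)(c'-c)$. This settles the case $M\ge2$. If $M=1$, then $\sum_ps_p(u)\le\sum_ps_p(v)$. The exchange lowers the first sum and raises the second by the same positive amount, so total $\omega_3$ drops.

**Step 2: A pairwise sorted multiset $u^1,\dots,u^k$ is determined by $k$ and its sum.**

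By (S1), the sum determines the multiset $\{u^1_i,\dots,u^k_i\}$ for each $i$. It therefore determines each $S_p=\sum_ls_p(u^l)$.

By (S2), the vectors $(s_p(u^l))_p$ form a chain in the componentwise order, and they differ by at most one in each coordinate. Numbering them increasingly gives
$$s_p(u^l)=\lfloor(S_p+l-1)/k\rfloor.$$
These numbers determine each $u^l$.

So the monomials in the $T_u$ that are divisible by no unsorted product have distinct images in $K[B_\lambda]$. Together with Step 1, this shows that (E) is a Gröbner basis and that the unsorted products generate the initial ideal. They are squarefree, because the pair $u,u$ is sorted.

**Step 3: The Rees algebra.**

This step is in the spirit of the $\ell$-exchange argument of [HHV]. Put $\mu(u)=\max\chi(u)$, and let $c_i(u)=u_in+i$ be the first unoccupied cell in column $i$. The condition in (L) says precisely that $j$ is the column of $\mu(u)$ and that $c_i(u)<\mu(u)$. Replacing the cell $\mu(u)$ by $c_i(u)$ preserves $(**)$ and lowers $\omega_1$. Hence the leading term of (L) is $x_iT_u$.

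Call $x^aT_{u^1}\cdots T_{u^k}$ *reduced* if the $u^l$ are pairwise sorted and $c_i(u^l)>\mu(u^l)$ for all $l$ and all $i$ with $a_i>0$. Every other monomial is divisible by one of the squarefree leading terms found above. It remains to show that reduced monomials have distinct images.

A reduced monomial satisfies
$$c_i(u^l)\ge\mu(u^{l'})\qquad\text{for all }l,l'\text{ and all $i$ with }a_i>0.\tag{$\dagger$}$$
To see this, put $c=c_i(u^l)$ and suppose that $c<\mu(u^{l'})$. Then $c<c_i(u^{l'})$, so $c\in\chi(u^{l'})$. Thus $\chi(u^{l'})$ has at least two cells that are $\ge c$, while $\chi(u^l)$ has none. This contradicts (S2) at $p=c-1$.

Now suppose that the reduced monomials $x^a\prod_lT_{u^l}$ and $x^b\prod_lT_{v^l}$ have the same image. They have the same number of $T$-factors, and $|a|=|b|$. If $a=b$, they are equal by Step 2.

Otherwise choose $i\ne j$ with $a_i>b_i$ and $b_j>a_j$. There are $l,l'$ with $u^l_i<v^l_i$ and $v^{l'}_j<u^{l'}_j$. Then $c_i(u^l)\in\chi(v^l)$ and $c_j(v^{l'})\in\chi(u^{l'})$. Applying $(\dagger)$ to both monomials gives
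$$c_i(u^l)\le\mu(v^l)\le c_j(v^{l'})\le\mu(u^{l'})\le c_i(u^l).$$
So $c_i(u^l)=c_j(v^{l'})$. This is impossible, because these cells lie in different columns. ∎

## 8. Proof of Proposition C

Strongly stable ideals are known to have nonquadratic toric rings in general [BCV]. The following is a symmetric analogue.

For $j\in\{0,1,m\}$, put $\lambda^j=(j,\,3m-2j,\,3m+j)$. Let
$$I=I_{\lambda^0}+I_{\lambda^1}+I_{\lambda^m}.$$
This ideal is generated in degree $6m$. It is symmetric strongly shifted, because that class is closed under sums [CS, §2].

All entries of a vector $u\in B_{\lambda^j}$ lie between $j$ and $3m+j$. Hence $u_3-u_1\le3m$, with equality only for $u=\lambda^j$. So any expression of $m\lambda^1$ as a sum of $m$ exponent vectors of generators of $I$ uses only $\lambda^0$, $\lambda^1$ and $\lambda^m$. Comparing first coordinates shows that there are exactly two such expressions. They give the relation
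$$T_{\lambda^1}^{\,m}-T_{\lambda^0}^{\,m-1}T_{\lambda^m}.$$
Its two monomials are coprime, and they are the only monomials of their multidegree. Thus it is not in the ideal generated by the relations of lower degree, and it is a minimal generator of degree $m$. ∎
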